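\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\amb}{\mathbf{g}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\pa}{\partial}

\title[Ambient metrics of weighted polynomial metrics]{Fefferman--Graham ambient metrics of weighted polynomial metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patterson--Walker metrics belong to a much larger class of metrics, present in all dimensions $m\ge3$ and all indefinite signatures, whose components are polynomial in suitably weighted coordinates. We show that a metric of this class has a global Ricci-flat ambient metric, natural and polynomial in the transversal coordinate, whenever $m$ is odd or the obstruction tensor vanishes. The degree is at most a number $b$ read off from the weights, and the obstruction tensor vanishes automatically if $b<m/2$. Both bounds are optimal. Patterson--Walker metrics and their modifications have $b=1$. We also show, by an example in dimension six, that their characteristic Weyl curvature condition does not force the obstruction tensor to vanish, even along an integrable null distribution. Finally, we find many conformal rescalings with zero $Q$-curvature.
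\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $m\ge3$. Following Fefferman and Graham \cite{FG}, an ambient metric for the conformal class $[g]$ can be written on an open part of $\rr_+\times M\times\rr$ as
\begin{equation}\label{FG}
 \amb=2\rho\,dt^2+2t\,dt\,d\rho+t^2G,
\end{equation}
where $G$ is a family of metrics on $M$ which depends on $\rho$ and equals $g$ at $\rho=0$. Products of one-forms are symmetric products. For odd $m$, the equation $\Ric(\amb)=0$ has a unique solution as a formal power series in $\rho$. For even $m$, a formal solution exists precisely when the obstruction tensor $\Ob$ vanishes, and the coefficient of $\rho^{m/2}$ is then not determined. Solutions which are exact and defined for all $\rho$ are known only for special metrics.

Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik \cite{HSSTZ} found such solutions for the split-signature metrics
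\begin{equation}\label{PW}
 g=2\,dx^Adp_A+\bigl(\Phi_{AB}(x)-2\,\Gamma^C_{AB}(x)\,p_C\bigr)dx^Adx^B
\end{equation}
when $\Phi=0$ and $\Gamma$ is a torsion-free connection preserving a volume form. These are the Patterson--Walker metrics, and the solution is $G=g+2\rho\Rho$, with $\Rho$ the Schouten tensor. The formula was extended to arbitrary $\Phi$ in \cite{HSSZ}. Leistner and Nurowski \cite{LN} computed the ambient series of pp-waves. Anderson, Leistner, Lischewski and Nurowski \cite{ALLN} studied metrics with $\Rho^2=0$, in particular those for which $\Rho$ takes values in a parallel null distribution. They reduced the ambient equations to a quadratic system, which becomes linear under further assumptions, and solved it for generalized pp-waves and certain left-invariant metrics. Examples coming from generic distributions can be found in \cite{ALN}.

We assume neither a parallel distribution, nor $\Rho^2=0$, nor a particular signature. Assign to local coordinates $z^1,\dots,z^m$ real \emph{weights} $w_1,\dots,w_m$ with $\sum w_i=m$. A function has \emph{degree at most $d$} if it is a finite sum of monomials in the coordinates of positive weight, each of total weight at most $d$, whose coefficients are arbitrary smooth functions of the other coordinates. For $d<0$ this means that the function is zero. We call $g$ \emph{weighted polynomial of depth at most $b$} if $M$ is covered by weighted charts in which
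\begin{equation}\label{depth}
 \deg g_{ij}\le 2-w_i-w_j\qquad\text{and}\qquad w_i\ge1-b\qquad\text{for all }i,j.
\end{equation}
The weights may change from chart to chart. Every metric \eqref{PW} has depth at most $1$: give $x^A$ weight $0$ and $p_A$ weight $2$. Our main result is the following.

\begin{thm}\label{main}
Let $g$ be a weighted polynomial metric of depth at most $b$, of any signature, on a manifold $M$ of dimension $m\ge3$.
\begin{enumerate}
\item[(a)] If $m$ is odd or $\Ob=0$, there are natural tensors $G_k$ of $g$, with $G_1=2\Rho$, such that
\begin{equation}\label{poly}
 G=g+\sum_{1\le k\le b}\rho^kG_k
\end{equation}
is nondegenerate for all $\rho\in\rr$ and \eqref{FG} is Ricci-flat on all of $\rr_+\times M\times\rr$.
\item[(b)] If $m$ is even and $b<m/2$, then $\Ob=0$. In particular, $b<2$ implies in every dimension that $G=g+2\rho\Rho$ gives a globally Ricci-flat ambient metric.
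\item[(c)] If $m$ is even and $\Ob\ne0$, then \textup{(a)} holds on $\{\rho\neq0\}$ with $G_k$ a polynomial in $\log|\rho|$ for $m/2\le k\le b$.
\item[(d)] The bounds are optimal in every indefinite signature. Let $b\ge1$ be an integer. If $m$ is odd or $b<m/2$, some metric of depth at most $b$ has $G_b\neq0$. If $b=m/2$, some metric of depth at most $b$ has $\Ob\ne0$.
\end{enumerate}
\end{thm}

Thus, within this class, $\Ob$ is the only obstruction to a global polynomial ambient metric. The tensors $G_k$ are given by the finite recursion \eqref{rec}, together with \eqref{crit} at the critical order, and do not depend on the charts. The case $b=1$ contains the ambient metrics of \cite{HSSTZ,HSSZ}, with no condition on volume forms. There are also hypotheses which do not mention coordinates.

\begin{thm}\label{free}
Statements \textup{(a)--(c)} of Theorem \ref{main} hold under each of the following assumptions on $(M,g)$.
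\begin{enumerate}
\item[(i)] Every tangent space has a basis with weights $w_i\ge1-b$, $\sum w_i=m$, such that $g$ and all derivatives $\nabla^jR$, $j\geq0$, of the covariant curvature tensor vanish on each tuple of basis vectors of total weight greater than $2$.
\item[(ii)] There is a smooth map $\varphi:M\to M$ with $\varphi^*g=c^2g$, $0<c<1$, such that all forward orbits of $d\varphi$ are relatively compact in $TM$. Here $b=1$.
\end{enumerate}
\end{thm}

Assumption (ii) holds near any fixed point of a homothety with $c<1$ at which the powers of $d\varphi$ are bounded, since $\varphi$ is linear in normal coordinates. For a Patterson--Walker metric one can take $\varphi(x,p)=(x,c^2p)$.

One might hope for a hypothesis on the Weyl tensor $W$ alone. By \cite{HSSZ}, the conformal classes treated there are locally characterized by a pure twistor spinor whose kernel $V$ is integrable and satisfies
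\begin{equation}\label{weyl}
 W(v,\cdot\,,\cdot\,,v')=0\qquad\text{for all }v,v'\in V.
\end{equation}
In dimension four, \eqref{weyl} for a field of null planes already makes one half of $W$ vanish, so that $\Ob=0$ without any spinor. This fails in the next even dimension.

\begin{thm}\label{counter}
There is a real-analytic metric of signature $(3,3)$ on $\rr^3\times S^3$ which satisfies \eqref{weyl} for an integrable totally null distribution $V$ of rank $3$, and has $\Ob\neq0$.
\end{thm}

We do not decide whether there are such examples in dimensions above six.

The proof of Theorem \ref{main} adapts two known ideas. Showing that curvature expressions vanish, by a homothety or by counting boost weights, is familiar from metrics with vanishing scalar invariants and from universal metrics \cite{Schmidt,CGHP,Hervik}. Treating the dimension as a parameter is a standard device in conformal geometry, see \cite{Branson,Graham}. Here it selects the undetermined coefficient at order $m/2$, which is what allows us to treat arbitrary depth.

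\section{Construction of the ambient metric}

A \emph{natural tensor of rank $r$ and order $N$} is a real linear combination of covariant $r$-tensors obtained by metric contractions and index permutations from products of copies of $g$ and of $\nabla^{j_1}R,\dots,\nabla^{j_l}R$, where $\sum(j_a+2)=N$. We identify tensors which differ by raising indices with $g$. The obstruction tensor is natural of rank $2$ and order $m$, see \cite{FG,GH}. All that we need from our hypotheses is the property
\begin{equation}\label{V}
 \text{every natural tensor of rank $r$ and order $N>br$ vanishes.}
\end{equation}

\begin{lem}\label{vanish}
Property \eqref{V} holds under the assumptions of Theorem \ref{main}, and under each assumption of Theorem \ref{free}.
\end{lem}

\begin{proof}
Work in a chart satisfying \eqref{depth}. Degrees add under products. If $\deg f\le d$, then $\deg\pa_if\le d-w_i$. This is clear for $w_i>0$, and for $w_i\le0$ it follows from $\deg\pa_if\le d$.

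Since $\sum w_i=m$, every term of $\det(g_{ij})$ has degree at most $0$. So the determinant depends only on the coordinates of non-positive weight, and its reciprocal has degree at most $0$ too. Cramer's rule gives
\begin{equation}\label{inverse}
 \deg g^{ij}\le2(m-1)-(m-w_i)-(m-w_j)=w_i+w_j-2 .
\end{equation}
Hence the Christoffel symbols satisfy $\deg\Gamma^a_{ij}\le w_a-w_i-w_j$.

Say that a covariant tensor $T$ has degree at most $d$ if $\deg T_{i_1\dots i_r}\le d-w_{i_1}-\dots-w_{i_r}$ for all components. The bound on the Christoffel symbols shows that $\nabla$ does not raise degrees and that $R$ has degree at most $2$. Therefore each of the tensors $g$ and $\nabla^jR$ has degree at most $2$, which is its rank minus its order. By \eqref{inverse}, a contraction lowers the degree bound by $2$, as it does the rank. It follows that
\begin{equation}\label{deg}
 \deg T\le r-N\quad\text{for every natural tensor $T$ of rank $r$ and order $N$.}
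\end{equation}
Each component of $T$ then has degree at most $r-N-r(1-b)=br-N$, and \eqref{V} follows.

Under (i) we argue in a single tangent space, with constants in place of functions, a nonzero constant having degree $0$. The assumption says that $g$ and all $\nabla^jR$ have degree at most $2$. The derivation of \eqref{inverse}, \eqref{deg} and \eqref{V} from this fact was purely algebraic, and applies unchanged.

Under (ii), naturality gives $\varphi^*T=c^{r-N}T$. So for all $j\geq0$,
\[
 T(X_1,\dots,X_r)=c^{j(N-r)}\,T(d\varphi^jX_1,\dots,d\varphi^jX_r).
\]
If $N>r$, the right-hand side tends to zero as $j\to\infty$.
\end{proof}

Put $\nu=m/2-1$, let a prime denote $\pa_\rho$, and write $S=G^{-1}G'$. By \cite[(3.17)]{FG}, the components of $\Ric(\amb)$ involving $\pa_t$ vanish, and the others are
\begin{equation}\label{ricci}
\begin{aligned}
 \Ric(\amb)|_{TM\times TM}&=L_\nu(G)+\tfrac12(\tr S)(\rho G'-G),\\
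 \Ric(\amb)(\pa_\rho,\cdot)|_{TM}&=\tfrac12(\dv_GS-d\tr S),\\
 \Ric(\amb)(\pa_\rho,\pa_\rho)&=-\tfrac12(\tr S)'-\tfrac14\tr S^2 .
\end{aligned}
\end{equation}
Here $d$ is the differential along $M$ and, for a real parameter $s$,
\[
 L_s(G)=\rho G''-sG'+F(G),\qquad F(G)=\Ric(G)-\rho\,G'G^{-1}G'.
\]

We first solve these equations formally. Write $\lambda=\log|\rho|$. Call $G=g+\sum_{k\ge1}\rho^kG_k$ a \emph{natural series} if each $G_k$ is a polynomial in $\lambda$ whose coefficients are natural symmetric $2$-tensors of order $2k$, and $G_1$ is free of $\lambda$. The coefficients of $\rho^k$ in $G^{-1}$, in $S$ and in $\Ric(G)$ are then natural of orders $2k$, $2k+2$ and $2k+2$, respectively. For $\Ric(G)$, this is seen by expressing it through $\Ric(g)$ and the difference of the Levi-Civita connections of $G$ and $g$.

\begin{prop}\label{formal}
Suppose that all natural scalars of $g$ of positive order vanish. Then there is a natural series $G$, with $G_1=2\Rho$, for which all the expressions \eqref{ricci} vanish. The variable $\lambda$ can occur in $G_k$ only for $k\ge m/2$, and it does not occur at all if $m$ is odd or $\Ob=0$.
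\end{prop}

\begin{proof}
For any natural series, the coefficients of $\tr S$, $\tr S^2$ and $\Scal(G)$ are natural scalars of positive order. Hence
\begin{equation}\label{traces}
 \tr S=\tr S^2=\Scal(G)=0,
\end{equation}
and it remains to arrange that $L_\nu(G)=0$ and that $\beta:=\dv_GS$ vanishes.

\emph{Step 1: an identity for $\beta$.} In this step $\nabla$ and $\Gamma$ refer to $G$, which also moves the indices. We have $(\Gamma^a_{ij})'=\frac12(\nabla_iS^a_j+\nabla_jS^a_i-\nabla^aS_{ij})$, so
\[
 \beta_j'-\nabla_i(S')^i_j=(\Gamma^i_{ia})'S^a_j-(\Gamma^a_{ij})'S^i_a
 =\tfrac12S^a_j\,\pa_a\tr S-\tfrac14\pa_j\tr S^2=0 .
\]
Moreover $G^{-1}L_s(G)=\rho S'-sS+G^{-1}\Ric(G)$, and $\Ric(G)$ is divergence-free by \eqref{traces}. Thus $\dv_GL_s(G)=\rho\beta'-s\beta$. If $L_s(G)=0$, the coefficient $\beta_k$ of $\rho^k$ satisfies $(k-s+\pa_\lambda)\beta_k=0$. Being polynomial in $\lambda$, it obeys
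\begin{equation}\label{beta}
 \beta_k=0\qquad\text{for all }k\neq s.
\end{equation}

\emph{Step 2: non-integral $s$.} The coefficient $F_k$ of $\rho^k$ in $F(G)$ is natural of order $2k+2$ and depends only on $g,G_1,\dots,G_k$. The equation $L_s(G)=0$ amounts to
\begin{equation}\label{rec}
 (k+1+\pa_\lambda)(s-k-\pa_\lambda)\,G_{k+1}=F_k,\qquad k\ge0 .
\end{equation}
For $k\neq s$ this has a unique solution polynomial in $\lambda$, which is free of $\lambda$ if $F_k$ is. So for $s\notin\mathbb Z$ we obtain a natural series $G^s$ without logarithms, and $\beta=0$ for it by \eqref{beta}. Each $G^s_k$ is a finite combination of natural tensors whose coefficients are rational in $s$, with poles only at $s=0,\dots,k-1$. As $\Scal(g)=0$, we have $G_1^\nu=\Ric(g)/\nu=2\Rho$. For odd $m$ we take $G=G^\nu$ and are done.

\emph{Step 3: even $m$.} Now $\nu$ is a positive integer, and $G^s_1,\dots,G^s_\nu$ are regular at $s=\nu$. So is $\Theta(s):=F_\nu(G^s)$. For any natural series,
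\[
 \beta_\nu=\dv_g\bigl((\nu+1+\pa_\lambda)G_{\nu+1}\bigr)+\gamma,
\]
where $\gamma$ depends only on $g,G_1,\dots,G_\nu$. Its value $\gamma(s)$ for $G^s$ is also regular at $s=\nu$. For $s\notin\mathbb Z$ we know that $\beta_\nu=0$ and $(\nu+1)G^s_{\nu+1}=\Theta(s)/(s-\nu)$. Therefore $\dv_g\Theta(s)=-(s-\nu)\gamma(s)$. With a dot denoting $d/ds$, this yields
\begin{equation}\label{divs}
 \dv_g\Theta(\nu)=0,\qquad \dv_g\dot\Theta(\nu)=-\gamma(\nu).
\end{equation}
Define $G_k=G^\nu_k$ for $k\le\nu$, then put
\begin{equation}\label{crit}
 G_{\nu+1}=\frac{\dot\Theta(\nu)-\lambda\,\Theta(\nu)}{\nu+1},
\end{equation}
and determine the remaining coefficients by \eqref{rec} with $s=\nu$. The tensor \eqref{crit} solves \eqref{rec} for $k=s=\nu$, so $G$ is a natural series with $L_\nu(G)=0$. By \eqref{divs} we have $\beta_\nu=0$, and \eqref{beta} gives $\beta=0$.

Finally, truncate $G$ after the term $\rho^\nu G_\nu$. By \eqref{ricci} and \eqref{traces}, the resulting metric \eqref{FG} has Ricci tensor $O(\rho^\nu)$. The tangential part of its leading coefficient is the trace-free tensor $\Theta(\nu)$. By the definition of the obstruction tensor \cite[Chapter 3]{FG}, $\Theta(\nu)$ is a nonzero constant multiple of $\Ob$. If $\Ob=0$, then \eqref{crit} is free of $\lambda$, and so are all later coefficients.
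\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)--(c)} and Theorem \ref{free}]
By Lemma \ref{vanish}, property \eqref{V} holds. For $r=0$ it says that Proposition \ref{formal} applies. For $r=2$ it says that $G_k=0$ when $k>b$, and that $\Ob=0$ when $m>2b$.

The coefficient of $\rho^k$ in the formal inverse of $G$ is also natural of rank $2$ and order $2k$, so it vanishes for $k>b$ as well. Thus $G$ and its formal inverse are polynomials in $\rho$ and $\lambda$, and they are inverse to each other at all values of these variables. In particular $G$ is nowhere degenerate. All expressions in \eqref{ricci} are now finite sums, so their formal vanishing is actual vanishing. This holds for every $\rho$ if there are no logarithms, and for every $\rho\ne0$ otherwise.
\end{proof}

\begin{rema}
The class is closed under the ambient construction, just as the ambient metric in \cite{HSSTZ} is again a Patterson--Walker metric. Indeed, $\deg G_k\le2-2k$ by \eqref{deg}. If $t$ has weight $0$ and $\rho$ has weight $2$, then the metric $\amb$ of Theorem \ref{main}(a) is weighted polynomial of depth at most $\max(b,1)$.
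\end{rema}

\begin{rema}
For $m=4$ one has $\Theta(s)=s^{-1}U-s^{-2}\Ric(g)^2$, where $U$ is the linearized Ricci tensor in the direction $\Ric(g)$. If $\Theta(1)=0$, then $\dot\Theta(1)=\Ric(g)^2=4\Rho^2$. So a Bach-flat metric of depth at most $b<3$ has the global solution $G=g+2\rho\Rho+2\rho^2\Rho^2$.
\end{rema}

\section{Examples and sharpness}

Let $b\ge1$ be an integer. In coordinates $(x^A,y^i,p_A)$, consider
\begin{equation}\label{family}
 g=2\,dx^Adp_A+h_{ij}\,dy^idy^j+2\Lambda_{Ai}\,dx^Ady^i+(\Phi_{AB}-2\Gamma^C_{AB}p_C)\,dx^Adx^B .
\end{equation}
Here $h(x)$ is nondegenerate of any signature. The coefficients $\Gamma$, $\Lambda$, $\Phi$ are arbitrary smooth functions of $x$ and polynomials in $y$, of degrees at most $b-1$, $b$, $2b$, respectively. Giving $x,y,p$ the weights $1-b$, $1$, $1+b$ shows that $g$ has depth at most $b$. Hence Theorem \ref{main} applies to every metric \eqref{family} with polynomial dependence on $y$.

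For $b=1$, this family contains both the metrics \eqref{PW} and the plane waves, and all its members have the ambient metric given by $g+2\rho\Rho$. For $b\geq2$ it leaves the setting $\Rho^2=0$ of \cite{ALLN}. For instance, $2\,du\,dv+\sum_i(dy^i)^2+2(y^2)^2du\,dy^1$ has $\Ric(\pa_u,\pa_{y^1})=-1$ and $\Rho^2(\pa_u,\pa_u)\neq0$.

Nonlinear dependence on the fibre coordinates is possible too. Take a metric \eqref{PW} in dimension $2n$ with $\Gamma^1_{AB}=0$ for $A,B\ge2$. Add $f\,(dx^1)^2$, where $f(x,p_2,\dots,p_n)$ is any polynomial in $p$ of degree at most $b$. Give $x^1,p_1$ the weights $1-b,1+b$, and leave the other weights at $0$ and $2$. Then \eqref{depth} holds, so the new metric has a global polynomial ambient metric whenever $b<n$.

\begin{proof}[Proof of Theorem \ref{main}\textup{(d)}]
We use pp-waves, whose ambient series was found in \cite{LN}. Let
\[
 g=2\,du\,dv+\sum_{i=1}^{m-2}\epsilon_i(dy^i)^2+H_0\,du^2,\qquad H_0=(y^1)^{2b},\quad\epsilon_i=\pm1 .
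\]
This is of the form \eqref{family}, and every indefinite signature occurs. Replacing $H_0$ by $H=\sum\rho^kH_k(u,y)$ gives a family $G$ with $F(G)=-\frac12\sum_i\epsilon_i\pa_{y^i}^2H\,du^2$. So \eqref{rec} becomes
\[
 (k+1)(\nu-k)H_{k+1}=-\tfrac12\epsilon_1\pa_{y^1}^2H_k .
\]
If $m$ is odd or $b<m/2$, then $H_b$ is a nonzero constant. If $b=m/2$, then $\Theta(\nu)$ is a nonzero multiple of $du^2$, and so $\Ob\ne0$.
\end{proof}

\begin{rema}
In Theorem \ref{free}(ii), no expanding direction can be allowed, however weak. For even $m$ and $H_0=u^j(y^1)^m$, the same recursion shows that $\Ob$ is a nonzero multiple of $u^jdu^2$. But $(u,y,v)\mapsto(c^{-\delta}u,\,cy,\,c^{2+\delta}v)$ is a homothety fixing the origin when $\delta=(m-2)/(j+2)$, and $\delta$ is arbitrarily small for large $j$.
\end{rema}

\begin{rema}
A real-analytic metric which satisfies Theorem \ref{free}(i) with $b\leq1$ at a single point is weighted polynomial near that point. Indeed, use the normal coordinates defined by the given basis. The Taylor coefficients of $g$ of order $N$ are components of a natural tensor of rank $N+2$ and order $N$. By \eqref{deg}, only monomials of weight at most $2-w_i-w_j$ occur in $g_{ij}$. Since no weight is negative, this is \eqref{depth}.
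\end{rema}

\section{The Weyl curvature condition is not sufficient}

Identify $\rr^3$ with the imaginary quaternions and $S^3$ with the unit quaternions $q$. Let $\sigma_i$ and $n_i$ be the components of $\sigma=dq\,q^{-1}$ and $n=q\,\mathbf i\,q^{-1}$. We prove Theorem \ref{counter} for
\begin{equation}\label{ex}
 g=\sum_{i=1}^3dx^i\,(\sigma_i+n_iA),\qquad A=x^1dx^2,
\end{equation}
with $V$ the tangent distribution of the spheres $\{x\}\times S^3$. Clearly $V$ is integrable and totally null. The metric is obtained by perturbing a flat Fefferman metric by a one-form; see \cite{TC} for a general study of such perturbations.

Let $\langle\,,\rangle$ be the Euclidean product on $\hh$. Give $\hh^2$ the flat metric of signature $(4,4)$ defined by the quadratic form $-\langle q_1,q_2\rangle$. The map $(x,q)\mapsto(q,-xq)$ takes values in the null cone and pulls this metric back to $\sum dx^i\sigma_i$. So \eqref{ex} with $A$ replaced by $0$ is conformally flat.

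\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: the Weyl tensor.} The form $\vartheta=\sigma+nA$ satisfies $d\vartheta=\vartheta\wedge\vartheta+n\,dA$. Let $(X_i,v_i)$ be the frame dual to $(dx^i,\vartheta_i)$. In this frame $g$ is constant and pairs only $X$'s with $v$'s. The structure functions $g([\cdot,\cdot],\cdot)$, and hence the lowered connection coefficients, are sums of two parts. The first is constant, is the same as for $A=0$, and is supported on triples of two $v$'s and one $X$. The second is supported on triples of $X$'s.

In the curvature, the second part enters through its derivatives and through products in which one $X$ is contracted with one $v$. Each such nonzero term has at least three $X$-arguments. Thus $R=R^0+R^1$, where $R^0$ has the same frame components as for $A=0$, and $R^1$ vanishes whenever two arguments lie in $V$. The Weyl part of $R^0$ is zero. The Weyl projection commutes with the isometries $X_i\mapsto cX_i$, $v_i\mapsto c^{-1}v_i$, so it preserves the stated property of $R^1$. This proves \eqref{weyl}.

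\emph{Step 2: the background Poincar\'e metric.} For $z>0$, put $q_1=z^{-1/2}q$ and $q_2=(z-x)q_1$. This parametrizes the quadric $\langle q_1,q_2\rangle=1$, whose induced metric has constant curvature $-1$ and equals
\[
 \frac{dz^2}{4z^2}+\frac1z\sum dx^i\sigma_i-\sum\sigma_i^2=\sum_{a=0}^3(e^a)^2-\sum_{i=1}^3\tau_i^2,
\]
where $e^0=dz/2z$, $e^i=dx^i/2z$ and $\tau_i=\sigma_i-e^i$. Right multiplication by $\mathbf i$ is an orthogonal complex structure on $\hh^2$. It generates a circle action with unit timelike Killing field $K$, and the metric of the quadric is $-\theta^2+h$ with $\theta=\sum n_i\tau_i$. The quotient is an indefinite complex hyperbolic space of complex dimension three. So $h$ is pseudo-K\"ahler with $\Ric(h)=-8h$. Using $d\sigma=\sigma\wedge\sigma$ and $dn=\sigma n-n\sigma$, its K\"ahler form $\omega=h(J\cdot,\cdot)$ is
\begin{equation}\label{omega}
 \omega=\tfrac12d\theta=\sum_{(i,j,k)\text{ cyclic}}n_i\,(e^0\wedge e^i+e^j\wedge e^k-\tau_j\wedge\tau_k).
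\end{equation}

\emph{Step 3: the perturbation.} Let $\hat A=A-z\,dx^3$ and $\mu=2z^2$. Then
\[
 d\hat A=2\mu\,(e^1\wedge e^2-e^0\wedge e^3).
\]
This form is anti-self-dual on the $J$-invariant four-plane $\{\tau_i=0\}$, on which $\omega$ is self-dual. So it has type $(1,1)$, with eigenvalues $-2\mu,2\mu,0$ relative to $\omega$. For small $z$, let $\hat h$ be the pseudo-K\"ahler metric with complex structure $J$ and K\"ahler form $\omega-\frac12d\hat A$, and set
\[
 \hat\theta=\theta+\hat A,\qquad g_+=-\hat\theta^2+\hat h,\qquad E=\Ric(g_+)+6g_+ .
\]
With $r=\sqrt z$, the metric $r^2g_+$ is smooth up to $r=0$ and induces \eqref{ex} there.

The tangent space of the quotient splits into three orthogonal complex lines, the first two spanning $\{\tau_i=0\}$. On these lines $\hat h$ is $(1+\mu,1-\mu,1)$ times $h$, and $\Omega:=d\hat\theta$ is $(1-\mu,1+\mu,1)$ times $2\omega$. Comparing volume forms, we get
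\[
 \Ric(\hat h)=-8h+\psi(\cdot,J\cdot),\qquad\psi=-i\pa\bar\pa\log(1-\mu^2).
\]
By \eqref{omega}, $dz\circ J$ is a constant multiple of $\sum n_idx^i$. Hence
\begin{equation}\label{psi}
 \psi=d\Bigl(f(z)\sum n_ie^i\Bigr)
\end{equation}
for a smooth function $f=O(z^4)$.

For $X,Y\in\ker\hat\theta$, the Kaluza--Klein formulas (see \cite[Chapter 9]{Besse}, here with a timelike fibre) read
\begin{gather*}
 \Ric(g_+)(X,Y)=\Ric(\hat h)(X,Y)+\tfrac12\hat h(\iota_X\Omega,\iota_Y\Omega),\\
 \Ric(g_+)(K,K)=\tfrac14\Omega_{ij}\Omega^{ij},\qquad
 \Ric(g_+)(K,X)=\pm\tfrac12(\dv_{\hat h}\Omega)(X).
\end{gather*}
We have
\[
 -8+\frac{2(1-\mu)^2}{1+\mu}+6(1+\mu)=\frac{8\mu^2}{1+\mu},
\]
and the same identity holds with $\mu$ replaced by $-\mu$ or by $0$. So the first formula gives
\begin{equation}\label{E}
 E|_{\ker\hat\theta}=\psi(\cdot,J\cdot)+8\mu^2\sum_{a=0}^3(e^a)^2+O(\mu^3),
\end{equation}
where the error is a combination of the products $e^ae^{a'}$.

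Put $\kappa=(1-\mu)/(1+\mu)$. The second formula gives $E(K,K)=2(\kappa^2+\kappa^{-2}+1)-6=O(\mu^2)$. As $\Omega$ is closed of type $(1,1)$, its divergence is a constant multiple of $d(\kappa+\kappa^{-1})\circ J$. Altogether, $E$ is a combination of products of the forms $e^a,\tau_i,\hat\theta$ with coefficients $O(z^4)=O(r^8)$. In smooth coordinates $(r,x,q)$ these forms are $O(r^{-2})$. Therefore $E=O(r^4)$.

\emph{Step 4: the obstruction.} We use \cite[Theorem 2.1]{GH}, which holds in any signature. It states that if $g_+$ is smoothly conformally compact, with six-dimensional conformal infinity $[g]$ and $E=O(r^4)$, then $\Ob$ is a nonzero constant times the trace-free part of $r^{-4}E|_{TM}$ at $r=0$.

Take $x=0$ and $q=1$, so that $n=(1,0,0)$, and let $Y=\pa/\pa x^2$. Then $g(Y,Y)=0$ and $\hat\theta(Y)=0$. By \eqref{omega}, $JY=\pa/\pa x^3$ in the quotient. The form $f(z)\sum n_ie^i$ has coefficients independent of $x$, so $\psi(Y,JY)=0$ by \eqref{psi}. Now \eqref{E} yields
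\[
 E(Y,Y)=\frac{8\mu^2+O(\mu^3)}{4z^2}=8r^4+O(r^8).
\]
Hence $\Ob(Y,Y)\ne0$.
\end{proof}

\section{Vanishing $Q$-curvature}

Let $m$ be even. Branson's $Q$-curvature \cite{Branson} is a natural scalar of order $m$. It transforms by $e^{mf}Q_{e^{2f}g}=Q_g+P_mf$, where $P_m$ is the critical operator of \cite{GJMS}. Its vanishing for the metrics \eqref{PW} with volume-preserving connection was shown in \cite{HSSTZ,HSSZ}. The degree count gives more, and does not require $\Ob=0$.

\begin{thm}
Let $g$ be weighted polynomial of any depth, in even dimension $m\geq4$. Let $f$ be a function which, in each chart of a covering as in \eqref{depth}, has degree at most some $d<m$. Then $e^{2f}g$ has zero $Q$-curvature. For a metric \eqref{PW} in dimension $2n$, this applies to every $f$ which is a polynomial in $p$ of degree less than $n$.
\end{thm}

\begin{proof}
By \eqref{V}, $Q_g=0$. The operator $P_m$ is natural, so $P_mf$ is a sum of complete contractions of $\nabla^jf$ with natural tensors of rank $j$ and order $m-j$. These two factors have degrees at most $d$ and $2j-m$, the latter by \eqref{deg}. The $j$ contractions lower the degree by $2j$. So $\deg P_mf\le d-m<0$, which means $P_mf=0$.
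\end{proof}

\end{document}
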